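# A normal form for pointed ineffective spin hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takagi and Zucconi used an almost del Pezzo threefold to prove that the moduli space of one-pointed ineffective spin hyperelliptic curves of genus $g\ge2$ is irreducible and rational. We give a one-page elementary proof. A general such curve has a unique normalized equation $y^2=u(x)^2-t\,w(x)^2$, and the $2g$ free parameters of this equation are birational coordinates on the moduli space.

## 1. Introduction

We work over $\mathbb C$ and fix $g\ge 2$. A theta characteristic on a smooth projective curve $C$ is a divisor class $\theta$ with $2\theta\sim K_C$. It is *ineffective* if $h^0(\theta)=0$. Let $S=\mathcal S^{0,\mathrm{hyp}}_{g,1}$ be the coarse moduli space of triples $(C,\theta,p)$, where $C$ is hyperelliptic of genus $g$, $\theta$ is an ineffective theta characteristic, and $p$ is any point of $C$.

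**Theorem** (Takagi–Zucconi [TZ]). *For every $g\ge2$, the space $S$ is an irreducible rational variety.*

**Previous work.** The only earlier proof I know is that of [TZ]. It realizes spin curves as families of lines meeting a rational curve on a small resolution of the nodal quintic del Pezzo threefold. It uses jumping lines of a rank two bundle, a flop, the automorphism group of the threefold, and a reconstruction theorem for singular plane models. These identify $S$ birationally with a quotient of $\mathbb P^{2g+2}$ by $(\mathbb Z_2\times\mathbb G_a)\rtimes\mathbb G_m$, whose invariants are then computed.

Zucconi [Z] later proved rationality for two marked points, using the quadric threefold, and raised the question for other numbers of points. Without a spin structure, Casnati [C] had proved rationality for up to $2g+8$ marked points.

**What is new.** We prove the Theorem directly from the equation of the curve, with no threefold, plane model or reconstruction theorem. The proof gives the following explicit statement. Put

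$$
u=x^{g+1}+a_{g-1}x^{g-1}+\dots+a_0,\qquad
w=x^g+x^{g-1}+b_{g-2}x^{g-2}+\dots+b_0, \tag{1}
$$

and let $U\subset\mathbb A^{2g}$ be the open set of points $(a_0,\dots,a_{g-1},b_0,\dots,b_{g-2},t)$ for which $u^2-tw^2$ is squarefree.

**Normal form.** *Take the curve $y^2=u^2-tw^2$, the theta characteristic given by the factorization $(u+\sqrt t\,w)(u-\sqrt t\,w)$, and the point at infinity where $y/x^{g+1}=1$. This defines an injective birational morphism $U\to S$.*

The normalizations in Step 3 below have counterparts in the final invariant computation of [TZ], but we use no result of that paper. Section 3, which is not needed for the Theorem, deduces rationality for up to $2g$ marked points. This includes the theorem of [Z].

**Background.** We use two textbook facts about hyperelliptic curves, both also used in [TZ].

**(H)** A hyperelliptic curve of genus $g$ has a degree two map $x\colon C\to\mathbb P^1$, unique up to $\mathrm{PGL}_2$. It ramifies at the set $W$ of the $2g+2$ Weierstrass points. If $\infty\notin x(W)$, then $C$ has the equation $y^2=\prod_{q\in W}(x-x(q))$.

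**(T)** Let $H$ be a fibre of $x$. The ineffective theta characteristics correspond bijectively to the unordered partitions $W=A\sqcup B$ with $|A|=|B|=g+1$, by
$$\theta\sim\sum_{q\in A}q-H\sim\sum_{q\in B}q-H.$$

For (T) see [ACGH, p. 288, Exercise 32]; its short proof is recalled in the Appendix. We also use that, in characteristic zero, an injective dominant morphism of irreducible varieties is birational.

## 2. Proof of the Theorem and the normal form

**Step 1. Irreducibility.** Let $P\subset\mathbb A^{2g+2}$ be the nonempty open set of pairs $(F,G)$ of monic polynomials of degree $g+1$ with $FG$ squarefree. The curves
$$C_{F,G}:\quad y^2=F(x)G(x),$$
completed by the two points $\infty_\pm$ at infinity where $y/x^{g+1}=\pm1$, form a smooth projective family $\mathcal C\to P$. The relative divisor
$$\{F=y=0\}-\infty_+-\infty_-$$
gives a family of ineffective theta characteristics $\theta_{F,G}$. So there is a classifying morphism
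$$\mathcal C\to S,\qquad (F,G,p)\mapsto[C_{F,G},\theta_{F,G},p].$$
It is surjective by (H) and (T). The variety $\mathcal C$ is smooth and connected, hence irreducible. Therefore $S$ is irreducible.

**Step 2. Put the marked point at infinity.** Consider the morphism
$$\mu\colon P\to S,\qquad (F,G)\mapsto[C_{F,G},\theta_{F,G},\infty_+].$$
Its image contains every triple in which $p$ is not a Weierstrass point: choose $x$ with $x(p)=\infty$, and then choose the sign of $y$ so that $p=\infty_+$. These triples are the image of a dense open subset of $\mathcal C$, so $\mu$ is dominant.

For an affine substitution $x\mapsto\alpha x+\beta$ with $\alpha\neq0$, and a monic polynomial $f$, write $f^*(x)=\alpha^{-\deg f}f(\alpha x+\beta)$. Then

$$
\mu(F_1,G_1)=\mu(F,G)\iff \{F_1,G_1\}=\{F^*,G^*\}\ \text{ for some }(\alpha,\beta). \tag{2}
$$

Indeed, by (H) an isomorphism of triples induces an automorphism of $\mathbb P^1$. This automorphism fixes $\infty$, so it is affine, and by (T) it matches the unordered partitions of the branch points. Conversely, exchanging $F$ and $G$ does not change the triple, and $(x,y)\mapsto(\alpha x+\beta,\alpha^{g+1}y)$ is an isomorphism from the triple of $(F^*,G^*)$ to that of $(F,G)$.

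**Step 3. Normalize the half-sum and half-difference.** On the dense open subset of $P$ where $\deg(F-G)=g$, we can write uniquely
$$F=u+sw,\qquad G=u-sw,$$
with $s\in\mathbb C^\times$ and monic polynomials
$$u=x^{g+1}+ax^g+\cdots,\qquad w=x^g+bx^{g-1}+\cdots.$$
Exchanging $F$ and $G$ fixes $u$ and $w$ and changes the sign of $s$. An affine substitution replaces $(u,w,s)$ by $(u^*,w^*,s/\alpha)$, so it replaces $(a,b)$ by
$$\left(\frac{a+(g+1)\beta}{\alpha},\ \frac{b+g\beta}{\alpha}\right).$$
On the dense open subset where also $(g+1)b\ne ga$, exactly one substitution makes this pair equal to $(0,1)$, namely
$$\beta=-\frac a{g+1},\qquad \alpha=b-\frac{ga}{g+1}.$$
In other words, exactly one substitution brings $u$ and $w$ to the form (1).

Let $V\subset P$ be the set of pairs $(u+sw,\,u-sw)$ with $u,w$ of the form (1). It is an open subset of the affine space $\mathbb A^{2g}$ with coordinates $(a_i,b_j,s)$. We have just moved a general point of $P$ into $V$, so $\mu|_V$ is dominant. By (2) and the uniqueness of the substitution, two points of $V$ have the same image exactly when they agree up to the sign of $s$.

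The quotient of $V$ by $s\mapsto-s$ is $U$, with $t=s^2$. Hence $\mu|_V$ descends to an injective dominant morphism $U\to S$. This morphism is birational, and $U$ is open in $\mathbb A^{2g}$, so $S$ is rational. ∎

## 3. A by-product: more marked points

Let $S_n$ be the analogous moduli space with $n$ distinct ordered marked points. We combine the normal form with the standard device of treating marked points as linear conditions on an equation (compare [C]). The case $n=2$ below is the theorem of [Z]. I do not know a reference for $n\ge3$.

**Corollary.** *The space $S_n$ is irreducible and rational for $1\le n\le 2g$.*

*Proof.* As in Step 1, $S_n$ is the image of an open subset of the $n$-fold fibre product of $\mathcal C$ over $P$, so it is irreducible. Its dimension is $2g+m$, where $m=n-1$.

Let $X$ parametrize a point of $U$ together with $m$ distinct points $(x_i,y_i)$ of the affine curve $y^2=u^2-tw^2$ such that $w(x_i)\ne0$. It is smooth over $U$ with irreducible fibres, so it is irreducible, of dimension $2g+m$. Marking $\infty_+$ and these $m$ points gives a morphism $X\times_UV\to S_n$. This is invariant under $s\mapsto-s$, so it descends to $X\to S_n$.

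By the uniqueness in Step 3, an automorphism of a triple in normal form fixes the function $x$. It also fixes $\infty_+$, so it is the identity. Since $U\to S$ is injective, it follows that $X\to S_n$ is injective. It is therefore birational, as the dimensions agree.

It remains to show that $X$ is rational. Replace $y_i$ by $z_i=(y_i+u(x_i))/w(x_i)$. The equations of $X$ become
$$2z_i\,u(x_i)=(z_i^2+t)\,w(x_i),\qquad i=1,\dots,m.$$
These are $m\le 2g-1$ inhomogeneous linear equations in the $2g-1$ unknowns $a_j,b_k$. Their coefficients are the values at the $m$ points of the functions
$$2zx^j\quad(0\le j\le g-1),\qquad -(z^2+t)x^k=-2z\frac uw\,x^k\quad(0\le k\le g-2),$$
where $z=(y+u)/w$.

These functions are linearly independent on each curve. Indeed, a relation gives $Qw=Ru$ for polynomials $Q,R$ with $\deg R<g$. Since $u^2-tw^2$ is squarefree, $u$ and $w$ are coprime, so $R=Q=0$. The system therefore has rank $m$ at a general point of $X$. Solving for $m$ of the unknowns by Cramer's rule identifies a nonempty open subset of $X$ with an open subset of $\mathbb A^{2g+m}$. ∎

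## Appendix: the classical proof of (T)

Write $C$ as $y^2=f(x)$ with $\deg f=2g+2$, take $H=\infty_++\infty_-$, and regard subsets of $W$ as divisors. For $A\subset W$ with $|A|\equiv g+1\pmod 2$, put $F_A=\prod_{q\in A}(x-x(q))$ and
$$\theta_A=\tfrac12\operatorname{div}\!\left(F_A\,\frac{dx}{y}\right)=A+\frac{g-1-|A|}{2}\,H.$$
This is a theta characteristic. We have $\theta_A\sim\theta_B$ exactly when $F_A/F_B$ is a square in $\mathbb C(x)(\sqrt f)$, that is, when $B=A$ or $B=W\setminus A$. So we obtain $2^{2g}$ distinct classes, which are all the theta characteristics, and we may assume $|A|\le g+1$.

If $|A|\le g-1$, then $\theta_A$ is visibly effective. Suppose $|A|=g+1$, and write a section of $\theta_A=A-H$ as $r_1(x)+r_2(x)\,y/F_A$ with $r_i\in\mathbb C(x)$. The divisor $A-H$ is invariant under $y\mapsto-y$, so both summands are sections. Since $\operatorname{div}(y/F_A)=(W\setminus A)-A$, each $r_i$ vanishes at infinity and has at most simple poles on $C$, all in $W$. A nonzero function of $x$ has even order at each point of $W$. So each $r_i$ has no poles, and hence is zero. Thus $h^0(\theta_A)=0$. ∎
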